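\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{multirow}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{$b$-Symbol Codes of Fixed Distance beyond the Varshamov and BCH Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $b$-symbol read channel outputs all windows of $b$ consecutive symbols of a stored sequence.
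We study the redundancy of $q$-ary codes of length $n$ and minimum $b$-symbol distance $d$, where $q$, $b$, and $d$ are fixed and $n$ grows.
Two general methods are available in this regime, namely cyclic BCH codes and the greedy argument of Varshamov.
We improve on the guarantees of both, over every alphabet and for every $b\geq 2$.
Let $p$ be the smallest prime with $p\geq q$.
We prove that for every $\tau\geq 1$, redundancy $\tau\log_q n+O(1)$ suffices for distance $b(\tau+2)+\lfloor \tau/(p-1)\rfloor$.
For large $d$, this lowers the redundancy by a constant factor whenever $(q,b)\neq(2,2)$.
For binary symbol-pair codes, it raises the distance from $3\tau+3$ to $3\tau+4$.
It follows that the optimal redundancy for correcting $2b$ read errors is $2\log_q n+O(1)$ when $q\in\{2,3\}$, and that the optimal redundancy for correcting six binary pair errors is $3\log_2 n+O(1)$.
We also show that the largest distance attainable by binary codes with redundancy $(1+o(1))\log_2 n$ is exactly $4b$, while for linear codes it is exactly $3b+1$.
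Together, these results determine the leading term of the optimal binary redundancy for all $d\leq 4b+2$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a storage device of very high density, the reading mechanism may be unable to isolate a single stored symbol.
Cassuto and Blaum \cite{CB} modeled this limitation by a channel that reads overlapping pairs of symbols, and Yaakobi, Bruck, and Siegel \cite{YBS} extended the model to windows of $b$ symbols.
The same overlapping windows appear in racetrack memories with adjacent heads and in nanopore sequencing, where deletions of reads have recently been studied \cite{XC,YG}.
For substitutions of reads, the relevant parameter is the $b$-symbol distance, which is the number of windows in which two sequences differ.
Much of the literature on this metric concerns codes that meet a bound of Singleton or Griesmer type \cite{CJKWY,LELP,LEGLO}.

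This paper concerns long codes over a fixed alphabet that correct a fixed number of errors.
Let $r_q(n,b,d)$ be the smallest redundancy of a $q$-ary code of length $n$ with minimum $b$-symbol distance at least $d$.
The problem is to find the coefficient of $\log_q n$ in $r_q(n,b,d)$.
A packing argument shows that it is at least $\lfloor (d-1)/(2b)\rfloor$, and Varshamov's argument \cite{Var} shows that it is at most about $d/b$.
The algebraic alternative is to use cyclic codes.
Following \cite{CB,CL}, Yaakobi \emph{et al.} \cite{YBS} proved that the pair distance of a binary cyclic code of dimension greater than one is at least $3/2$ times its Hamming distance.
BCH codes then give a coefficient of about $d/3$ when $q=b=2$.
Elishco, Gabrys, and Yaakobi \cite{EGY} obtained better codes for the pair distances six, seven, and ten.
The bound for cyclic codes extends to other $q$ and $b$ \cite{SZH}, but its growth with the redundancy exceeds that of Varshamov's bound only when $q=2$ and $b\leq 3$.
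To our knowledge, no better general bound is known for fixed $d$.

The two methods are limited by different error patterns.
The greedy argument is limited by patterns with many isolated errors, because these are the most numerous.
A BCH code is limited by patterns whose errors come in clusters, because these have the largest Hamming weight.
We show that one set of parity checks can handle both kinds.
We take a shortened BCH code and choose its locators at random.
Patterns of small Hamming weight are excluded by the BCH bound.
Every other pattern of small $b$-symbol weight has few clusters, and against such a pattern the same checks work as well as random checks, up to a constant factor.

Section \ref{sec:clusters} describes and counts the patterns of small $b$-symbol weight.
Section \ref{sec:general} contains our main result, Theorem \ref{thm:main}.
It implies that for $d>2b$,
\begin{equation*}
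  r_q(n,b,d)\leq \left\lceil \frac{d-2b}{b+\frac{1}{p-1}}\right\rceil \log_q n+O(1),
\end{equation*}
where $p$ is the smallest prime with $p\geq q$.
The codes are linear when $q$ is prime.
The bound is optimal up to an additive constant in several cases, including $d=4b+1$ for $q\in\{2,3\}$ and $d=13$ for $q=b=2$.
For $q=b=2$ it also yields the distances seven and ten treated in \cite{EGY}, for which we claim nothing new.
Section \ref{sec:4b} deals with the range $3b+2\leq d\leq 4b$.
There we give nonlinear codes whose redundancy has the optimal leading term, and we prove that binary linear codes cannot match them.
Section \ref{sec:concl} states what remains open; in particular, we do not determine the optimal coefficient for large $d$.
Tables \ref{tab:general} and \ref{tab:small} compare our results with the earlier ones.

\begin{table}
\renewcommand\arraystretch{1.5}
\caption{Minimum $b$-symbol distance guaranteed with redundancy $\tau\log_q n+O(1)$. Here $p$ is the smallest prime with $p\geq q$. The BCH column requires $q$ to be a prime power.}
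\centering
\begin{tabular}{cccc}
\hline\hline
Parameters & Cyclic BCH Codes \cite{YBS,SZH} & Varshamov's Argument & Theorem \ref{thm:main}\\
\hline
$q=2,\ b=2$ & $3\tau+3$ & $2\tau+4$ & $3\tau+4$\\
$q=2,\ b=3$ & $\frac72\tau+O(1)$ & $3\tau+6$ & $4\tau+6$\\
$q=2,\ b\geq 4$ & $4(1-2^{-b})\tau+O(1)$ & $b\tau+2b$ & $(b+1)\tau+2b$\\
$q\geq 3,\ b\geq 2$ & at most $b\tau+O(1)$ & $b\tau+2b$ & $b\tau+\lfloor\frac{\tau}{p-1}\rfloor+2b$\\
\hline\hline
\end{tabular}
\label{tab:general}
\end{table}

\begin{table}
\renewcommand\arraystretch{1.5}
\caption{Coefficients of $\log_q n$ in bounds on $r_q(n,b,d)$ for some small distances.}
\centering
\begin{tabular}{ccccc}
\hline\hline
Parameters & Lower Bound & Lemmas \ref{lem:var} and \ref{lem:cyclic} & This Paper & Reference\\
\hline
$q=2,\ b\geq 3,\ d\in\{4b+1,4b+2\}$ & $2$ & $3$ & $2$ & Corollary \ref{cor:optimal}\\
$q=3,\ b\geq 2,\ d=4b+1$ & $2$ & $3$ & $2$ & Corollary \ref{cor:optimal}\\
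$q=2,\ b=2,\ d=13$ & $3$ & $4$ & $3$ & Corollary \ref{cor:optimal}\\
$q\geq 2,\ b\geq 2,\ 3b<d\leq 4b$ & $1$ & $2$ & $1$ & Corollary \ref{cor:4b}\\
\hline\hline
\end{tabular}
\label{tab:small}
\end{table}

\section{Preliminaries}

\subsection{Notations}

Throughout, $q\geq 2$ and $b\geq 2$ are integers and $p$ is the smallest prime with $p\geq q$.
We put $\Sigma_q=\{0,1,\ldots,q-1\}$ and regard it as a subset of $\F_p$ or of $\Z$, as appropriate.
Sequences of length $n$ are indexed by $\Z_n=\{0,1,\ldots,n-1\}$, and indices are reduced modulo $n$.
We write $[i,j]$ for $\{i,i+1,\ldots,j\}$; as a set of indices, it is a cyclic interval.
The support of a vector $\be$ is $\supp(\be)$, and its Hamming weight is $w_H(\be)=|\supp(\be)|$.
The Euclidean norm is denoted by $\|\cdot\|$, and $0^0=1$.
We always assume $n\geq \max\{b,d\}$.
Unless stated otherwise, implied constants in bounds on the redundancy may depend on $q$, $b$, and $d$.

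\subsection{Models and Codes}

\begin{definition}
The \emph{$b$-symbol read vector} of a sequence $\bx$ of length $n$ is
\begin{equation*}
  \pi_b(\bx)=\big((x_i,x_{i+1},\ldots,x_{i+b-1})\big)_{i\in\Z_n}.
\end{equation*}
The \emph{$b$-symbol distance} $d_b(\bx,\by)$ is the number of indices at which $\pi_b(\bx)$ and $\pi_b(\by)$ differ.
The \emph{$b$-symbol weight} of $\be$ is $w_b(\be)=d_b(\be,\boldsymbol{0})$.
\end{definition}

For $\bx,\by\in\Sigma_q^n$ we have $d_b(\bx,\by)=w_b(\bx-\by)$, whether the difference is taken over $\F_p$ or over $\Z$.

\begin{definition}
A nonempty set $\mathcal{C}\subseteq\Sigma_q^n$ is a \emph{$b$-symbol $(n,d)_q$-code} if $d_b(\bx,\by)\geq d$ for all distinct $\bx,\by\in\mathcal{C}$.
Its \emph{redundancy} is $r(\mathcal{C})=n-\log_q|\mathcal{C}|$, and $r_q(n,b,d)$ is the minimum of $r(\mathcal{C})$ over all such codes.
\end{definition}

A code corrects $t$ substituted entries of the read vector exactly when it is a $b$-symbol $(n,2t+1)_q$-code \cite{CB,YBS}.

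\subsection{Previous Results}

\subsubsection{Bounds on $b$-Symbol Codes}

Each position lies in $b$ windows, so $w_b(\be)\leq b\,w_H(\be)$ \cite{CB,YBS}.
A $b$-symbol $(n,d)_q$-code therefore has minimum Hamming distance greater than $2\lfloor (d-1)/(2b)\rfloor$, and the Hamming bound gives the next lemma.

\begin{lemma}\label{lem:lower}
We have $r_q(n,b,d)\geq\lfloor\frac{d-1}{2b}\rfloor\log_q n-O(1)$.
\end{lemma}

The next two lemmas are used only for comparison.
The first is Varshamov's greedy choice of parity-check columns, carried out in the $b$-symbol metric; see Remark \ref{rem:var}.

\begin{lemma}[cf. \cite{Var}]\label{lem:var}
For every fixed $\tau\geq 0$, we have $r_q(n,b,b(\tau+2))\leq\tau\log_q n+O(1)$.
\end{lemma}

\begin{lemma}[\cite{YBS} for $q=b=2$; see \cite{SZH} for the general case]\label{lem:cyclic}
A linear cyclic code over $\F_q$ of dimension at least $b$ and minimum Hamming distance $\delta$ has minimum $b$-symbol distance at least $\sum_{i=0}^{b-1}\lceil\delta/q^i\rceil$.
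\end{lemma}

A primitive BCH code with redundancy $\tau\log_q n+O(1)$ has designed distance $\tau+2+\lfloor\tau/(q-1)\rfloor$.
Substituting this into Lemma \ref{lem:cyclic} gives the BCH column of Table \ref{tab:general}.

\subsubsection{Tools}

We need three results from outside coding theory.
The first is a consequence of B\'ezout's theorem, since a common zero with nonsingular Jacobian is isolated.

\begin{lemma}[Examples 8.4.2 and 12.3.1 of \cite{Ful}]\label{lem:bezout}
Let $g_1,\ldots,g_\tau$ be nonconstant polynomials in $\tau$ variables over a field.
They have at most $\prod_{\nu}\deg g_\nu$ common zeros at which their Jacobian matrix is nonsingular.
\end{lemma}

\begin{lemma}[Lov\'asz local lemma, Lemma 5.1.1 of \cite{AS}]\label{lem:lll}
Consider finitely many independent random variables and a finite family of events, where each event $E$ is determined by a set $V(E)$ of the variables.
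Suppose that there are numbers $\lambda_E\in[0,1)$ such that every event $E$ satisfies
\begin{equation*}
  \Pr(E)\leq\lambda_E\prod_{E'\neq E:\ V(E')\cap V(E)\neq\emptyset}(1-\lambda_{E'}).
\end{equation*}
Then with positive probability none of the events occurs.
\end{lemma}

\begin{lemma}[Theorem 4.14 of \cite{BCCGNSU}]\label{lem:tricolor}
Let $(\bx_i,\by_i,\bz_i)$, $i\in[0,N-1]$, be triples of vectors in $\F_2^\rho$ such that $\bx_i+\by_j+\bz_k=\boldsymbol{0}$ holds if and only if $i=j=k$.
Then $N\leq 3\,(3/2^{2/3})^\rho$.
\end{lemma}

\section{Structure of Vectors with Small $b$-Symbol Weight}\label{sec:clusters}

The $b$-symbol weight depends both on the number of nonzero entries and on how they are grouped.
In this section we separate these two contributions.

Let $\be\neq\boldsymbol{0}$ with $w_b(\be)<n$.
The indices of the nonzero windows of $\be$ form the set $\bigcup_{s\in\supp(\be)}[s-b+1,s]$.
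This is a proper subset of $\Z_n$, so it splits into maximal cyclic intervals, each of length at least $b$.

\begin{definition}
If $[u,v]$ is one of these maximal intervals, then $[u+b-1,v]$ is called a \emph{cluster} of $\be$.
\end{definition}

\begin{lemma}\label{lem:cluster}
Let $\be\neq\boldsymbol{0}$ with $w_b(\be)<n$, and let $B_1,\ldots,B_k$ be its clusters.
The clusters are disjoint, they cover $\supp(\be)$, and each of them meets $\supp(\be)$.
Moreover,
\begin{equation}\label{eq:cluster}
  w_b(\be)=\sum_{j=1}^k\big(|B_j|+b-1\big)\geq w_H(\be)+(b-1)k\geq bk.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The clusters lie in disjoint intervals.
For $s\in\supp(\be)$, the interval $[s-b+1,s]$ lies in some maximal interval $[u,v]$, and hence $s\in[u+b-1,v]$.
Conversely, each maximal interval contains $[s-b+1,s]$ for some $s\in\supp(\be)$, so its cluster meets the support.
The equality in (\ref{eq:cluster}) holds because each maximal interval has $b-1$ more elements than its cluster.
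The inequalities follow from $\sum_j|B_j|\geq w_H(\be)\geq k$.
\end{IEEEproof}

The number of vectors of small $b$-symbol weight is governed by the number of clusters.

\begin{lemma}\label{lem:count}
Let $2\leq d\leq n$, $\tau\geq 0$, and $i\in\Z_n$.
The number of vectors $\be\in\F_p^n$ with $e_i\neq 0$, $w_b(\be)<d$, and at most $\tau+1$ clusters is at most
\begin{equation*}
  d\,(2p)^d\sum_{j=0}^{\tau}\binom{n}{j}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Such a vector is determined by the following data.
\begin{itemize}
  \item The first index of the cluster containing $i$. There are at most $d$ choices.
  \item The set of first indices of the other clusters. There are at most $\sum_{j=0}^\tau\binom nj$ choices.
  \item The entries of $\be$ on its clusters, listed in cyclic order from the cluster containing $i$, with a mark on the last entry of each cluster. This is a word of length less than $d$ over $2p$ letters, so there are at most $(2p)^d$ choices.
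\end{itemize}
Multiplying the three bounds proves the lemma.
\end{IEEEproof}

\begin{remark}\label{rem:var}
If $d=b(\tau+2)$, then by (\ref{eq:cluster}) every nonzero vector with $w_b(\be)<d$ has at most $\tau+1$ clusters.
When the columns of a parity-check matrix over $\F_p$ are chosen one at a time, Lemma \ref{lem:count} shows that each column has to avoid only $O(n^\tau)$ values.
Intersecting the best coset with $\Sigma_q^n$ gives Lemma \ref{lem:var}.
This argument does not use the middle expression in (\ref{eq:cluster}), which is the source of our gain.
\end{remark}

\section{$b$-Symbol Codes with an Arbitrary Minimum Distance}\label{sec:general}

Fix an integer $\tau\geq 1$.
The $\nu$-th positive integer not divisible by $p$ is $j_\nu=\nu+\lfloor\frac{\nu-1}{p-1}\rfloor$.
In this section we set
\begin{equation}\label{eq:param}
  J=\{j_1,\ldots,j_\tau\},\qquad
  \delta=j_{\tau+1}+1=\tau+2+\Big\lfloor\frac{\tau}{p-1}\Big\rfloor,\qquad
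  d=\delta+(b-1)(\tau+2).
\end{equation}
Thus $d=b(\tau+2)+\lfloor\tau/(p-1)\rfloor\leq(3b+1)\tau$.

Let $Q$ be a power of $p$.
For a vector of \emph{locators} $\ba\in\F_Q^n$ and for $\bx\in\F_p^n$, define
\begin{equation*}
  S_{\ba}(\bx)=\Big(\sum_{i\in\Z_n}x_ia_i^{\,j}\Big)_{j\in\{0\}\cup J}\in\F_p\times\F_Q^\tau.
\end{equation*}
When the locators are distinct, this is the syndrome map of a shortened extended BCH code with designed distance $\delta$.

\subsection{BCH Checks with Random Locators}

We fix an error pattern and count the locators that fail to detect it.
The first part of the next lemma is the BCH bound.
The second part says that on heavier patterns the $\tau$ checks indexed by $J$ behave like independent random checks, up to a factor that does not depend on $Q$.

\begin{lemma}\label{lem:solutions}
Let $w\geq 1$ and $c_1,\ldots,c_w\in\F_p\setminus\{0\}$.
Let $Z$ be the set of tuples $(a_1,\ldots,a_w)\in\F_Q^w$ with pairwise distinct entries such that
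\begin{equation}\label{eq:power}
  \sum_{i=1}^w c_ia_i^{\,j}=0
\end{equation}
for all $j\in\{0\}\cup J$.
\begin{enumerate}
  \item If $w<\delta$, then $Z=\emptyset$.
  \item In all cases, $|Z|\leq 2^w(2\tau)^\tau Q^{w-\tau}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Since $c_i^p=c_i$, raising (\ref{eq:power}) to the $p$-th power shows that if it holds for $j$, then it holds for $pj$.
Every integer in $[1,\delta-2]=[1,j_{\tau+1}-1]$ is a power of $p$ times an element of $J$.
Hence every tuple in $Z$ satisfies (\ref{eq:power}) for all $j\in[0,\delta-2]$.
If $w<\delta$, the equations with $j\in[0,w-1]$ form a nonsingular Vandermonde system in $c_1,\ldots,c_w$.
This forces every $c_i$ to vanish, which proves the first statement.

For the second statement we may assume $w\geq\delta$.
At a point of $Z$, the Jacobian matrix of the $\tau$ polynomials in (\ref{eq:power}) with $j\in J$ is
\begin{equation*}
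  \big(j\,c_i\,a_i^{\,j-1}\big)_{j\in J,\ i\in[1,w]}.
\end{equation*}
The exponents $j-1$ are distinct elements of $[0,w-1]$.
So this matrix is obtained by selecting $\tau$ rows of a nonsingular $w\times w$ Vandermonde matrix and scaling its rows by $j$ and its columns by $c_i$.
All these scalars are nonzero in $\F_p$, so the matrix has rank $\tau$.
Consequently, for each point of $Z$ there is a set $I\subseteq[1,w]$ of size $\tau$ whose columns form a nonsingular matrix.

Fix $I$ and the values $a_i$ with $i\notin I$.
This can be done in at most $2^wQ^{w-\tau}$ ways.
What remains is a system of $\tau$ polynomials in $\tau$ variables, of degrees $j_1,\ldots,j_\tau\leq 2\tau$.
By Lemma \ref{lem:bezout}, it has at most $(2\tau)^\tau$ solutions with nonsingular Jacobian.
Every point of $Z$ has now been counted at least once.
\end{IEEEproof}

\subsection{Choice of the Locators}

There are of the order of $n^{\tau+1}$ patterns with $\tau+1$ clusters, and Lemma \ref{lem:solutions} bounds the probability of missing each of them by $O(Q^{-\tau})$.
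A union bound is therefore too weak when $Q=O(n)$.
However, each locator is involved in only $O(n^\tau)$ patterns, and the local lemma applies.
From now on, let
\begin{equation*}
  K=24\,(16p)^{3b+1}.
\end{equation*}

\begin{lemma}\label{lem:locators}
Let $n\geq d$, and let $Q\geq Kn$ be a power of $p$.
There is a vector $\ba\in\F_Q^n$ with pairwise distinct entries such that $S_{\ba}(\be)\neq\boldsymbol{0}$ for every nonzero $\be\in\F_p^n$ that has $w_b(\be)<d$ and at most $\tau+1$ clusters.
\end{lemma}

\begin{IEEEproof}
Choose $a_0,\ldots,a_{n-1}$ independently and uniformly from $\F_Q$.
We define two kinds of events.
\begin{itemize}
  \item For each pair $i\neq i'$, the event that $a_i=a_{i'}$. It is determined by two variables and has probability $1/Q$.
  \item For each vector $\be$ as in the statement, the event that the $a_i$ with $i\in\supp(\be)$ are pairwise distinct and $S_{\ba}(\be)=\boldsymbol{0}$. It is determined by $w_H(\be)<d$ variables. By Lemma \ref{lem:solutions}, its probability is at most $2^d(2\tau/Q)^\tau$.
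\end{itemize}
If none of these events occurs, then $\ba$ has the required properties.

Put $\lambda_E=2^{|V(E)|}\Pr(E)$ for each event $E$, and fix $i\in\Z_n$.
We use Lemma \ref{lem:count} together with the estimates $\sum_{j=0}^\tau\binom nj\leq(3n/\tau)^\tau$, $d\leq 2^d$, and $d\leq(3b+1)\tau$.
They give
\begin{align*}
  \sum_{E:\ a_i\in V(E)}\lambda_E
  &\leq\frac{4n}{Q}+d\,(2p)^d\Big(\frac{3n}{\tau}\Big)^\tau\cdot 2^d\cdot 2^d\Big(\frac{2\tau}{Q}\Big)^\tau\\
  &\leq\frac{4n}{Q}+(16p)^d\Big(\frac{6n}{Q}\Big)^\tau
  \leq\frac4K+\Big(\frac{6\,(16p)^{3b+1}}{K}\Big)^\tau\leq\frac12.
\end{align*}
In particular, every $\lambda_E$ is at most $1/2$.
For every event $E$ we then have
\begin{equation*}
  \prod_{E'\neq E:\ V(E')\cap V(E)\neq\emptyset}(1-\lambda_{E'})
  \geq\prod_{a_i\in V(E)}\Big(1-\sum_{E':\ a_i\in V(E')}\lambda_{E'}\Big)
  \geq 2^{-|V(E)|}.
\end{equation*}
Since $\Pr(E)=2^{-|V(E)|}\lambda_E$, the hypothesis of Lemma \ref{lem:lll} is satisfied.
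\end{IEEEproof}

\subsection{Upper Bound on the Redundancy}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $q\geq 2$, $b\geq 2$, and $\tau\geq 1$.
Let $p$ be the smallest prime with $p\geq q$, and let
\begin{equation*}
  d=b(\tau+2)+\Big\lfloor\frac{\tau}{p-1}\Big\rfloor.
\end{equation*}
For every $n\geq d$, there is a $b$-symbol $(n,d)_q$-code $\mathcal{C}$ with
\begin{equation*}
  r(\mathcal{C})\leq\tau\log_q n+\tau\log_q(pK)+\log_q p,
\end{equation*}
where $K=24\,(16p)^{3b+1}$.
If $q$ is prime, then $\mathcal{C}$ can be taken to be linear.
\end{theorem}

\begin{IEEEproof}
Let $Q$ be the power of $p$ with $Kn\leq Q<pKn$, and let $\ba$ be given by Lemma \ref{lem:locators}.
For $\boldsymbol{s}\in\F_p\times\F_Q^\tau$, define
\begin{equation*}
  \mathcal{C}(\boldsymbol{s})=\{\bx\in\Sigma_q^n:\ S_{\ba}(\bx)=\boldsymbol{s}\}.
\end{equation*}
Suppose that two distinct sequences $\bx,\by\in\mathcal{C}(\boldsymbol{s})$ satisfy $d_b(\bx,\by)<d$.
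Then $\be=\bx-\by\in\F_p^n$ is nonzero, $w_b(\be)<d$, and $S_{\ba}(\be)=\boldsymbol{0}$.
The locators are distinct, so the first part of Lemma \ref{lem:solutions} gives $w_H(\be)\geq\delta$.
If $\be$ has $k$ clusters, then (\ref{eq:cluster}) and (\ref{eq:param}) yield
\begin{equation*}
  \delta+(b-1)k\leq w_b(\be)<\delta+(b-1)(\tau+2).
\end{equation*}
As $b\geq 2$, this means $k\leq\tau+1$, which contradicts Lemma \ref{lem:locators}.
Thus every nonempty $\mathcal{C}(\boldsymbol{s})$ is a $b$-symbol $(n,d)_q$-code.

There are $pQ^\tau$ values of $\boldsymbol{s}$, so some $\mathcal{C}(\boldsymbol{s})$ has at least $q^n/(pQ^\tau)$ elements.
This gives the bound on the redundancy.
If $q=p$, then $\mathcal{C}(\boldsymbol{0})$ is the kernel of the $\F_p$-linear map $S_{\ba}$ and has at least this size.
\end{IEEEproof}

For an integer $d'$, the inequality $b(\tau+2)+\lfloor\tau/(p-1)\rfloor\geq d'$ is equivalent to $\tau(b+\frac1{p-1})\geq d'-2b$.
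Theorem \ref{thm:main} can therefore be restated as follows.

\begin{corollary}\label{cor:general}
For all fixed $q\geq 2$, $b\geq 2$, and $d>2b$,
\begin{equation*}
  \Big\lfloor\frac{d-1}{2b}\Big\rfloor\log_q n-O(1)\leq r_q(n,b,d)\leq\left\lceil\frac{d-2b}{b+\frac1{p-1}}\right\rceil\log_q n+O(1).
\end{equation*}
For $q=2$, the upper coefficient is $\lceil (d-2b)/(b+1)\rceil$.
\end{corollary}

The two coefficients agree in the cases listed next.

\begin{corollary}\label{cor:optimal}
Let $b\geq 2$. The following values are attained by linear codes.
\begin{itemize}
  \item $r_2(n,b,d)=\log_2 n+O(1)$ for $2b+1\leq d\leq 3b+1$.
  \item $r_2(n,b,d)=2\log_2 n+O(1)$ for $d\in\{4b+1,4b+2\}$.
  \item $r_3(n,b,4b+1)=2\log_3 n+O(1)$.
  \item $r_2(n,2,13)=3\log_2 n+O(1)$.
\end{itemize}
\end{corollary}

\begin{remark}
The constant $K$ does not depend on $\tau$, so Theorem \ref{thm:main} also applies when the distance grows with $n$.
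For fixed parameters, the proof of Lemma \ref{lem:locators} uses polynomially many events, each of which is easy to test.
The resampling algorithm of Moser and Tardos \cite{MT} then finds the locators in expected polynomial time.
\end{remark}

\begin{remark}
It is known that permuting coordinates can increase the pair distance.
This has been used to construct MDS symbol-pair codes \cite{CJKWY,LELP}.
Theorem \ref{thm:main} uses the same freedom, together with shortening by a constant factor, for BCH codes of every designed distance of the form (\ref{eq:param}).
\end{remark}

\section{$b$-Symbol Codes with a Minimum Distance of at Most $4b$}\label{sec:4b}

Below distance $4b+3$, Lemma \ref{lem:var} with $\tau=0$ and Corollary \ref{cor:optimal} leave only the binary range $3b+2\leq d\leq 4b$ unresolved.
We first show that linear codes cannot meet Lemma \ref{lem:lower} in this range.
We then construct nonlinear codes that meet it to leading order.

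\subsection{Lower Bound for Linear Codes}

\begin{theorem}\label{thm:linear}
Every binary linear $b$-symbol $(n,3b+2)_2$-code $\mathcal{C}$ satisfies $r(\mathcal{C})\geq 1.088\log_2 n-O(1)$.
\end{theorem}

\begin{IEEEproof}
Let $\rho=r(\mathcal{C})$, and let $\bh_0,\ldots,\bh_{n-1}\in\F_2^\rho$ be the columns of a parity-check matrix.
For $0\leq i<\lfloor n/2\rfloor$, put
\begin{equation*}
  \bx_i=\bh_{2i},\qquad\by_i=\bh_{2i+1},\qquad\bz_i=\bh_{2i}+\bh_{2i+1}.
\end{equation*}
Clearly $\bx_i+\by_i+\bz_i=\boldsymbol{0}$.
Conversely, suppose $\bx_i+\by_j+\bz_k=\boldsymbol{0}$, and let $\bu_m$ denote the $m$-th unit vector.
Then
\begin{equation*}
  \be=\bu_{2i}+\bu_{2j+1}+(\bu_{2k}+\bu_{2k+1})
\end{equation*}
is a codeword with $w_b(\be)\leq b+b+(b+1)=3b+1$.
Hence $\be=\boldsymbol{0}$.
Its even positions give $i=k$, and its odd positions give $j=k$.
Lemma \ref{lem:tricolor} now implies $\lfloor n/2\rfloor\leq 3\,(3/2^{2/3})^\rho$.
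The claim follows because $1/\log_2(3/2^{2/3})>1.088$.
\end{IEEEproof}

In particular, for $q=2$ and $\tau=1$, the distance in Theorem \ref{thm:main} is the best possible for linear codes.

\subsection{Construction of $b$-Symbol $(n,4b)_q$-Codes}

By (\ref{eq:cluster}), a nonzero vector with $w_b(\be)<4b$ has at most three clusters, each of length at most $3b$.
We label the positions by points of an integer grid, so that adjacent positions receive nearby labels, and we use two groups of checks.
The first group forces all errors to have nearby labels, by the convexity argument of Behrend \cite{Beh}.
The second group detects such errors with power sums modulo a small prime.
Sun and Ge \cite{SG}, extending Liu and Xing \cite{LX}, use such power sums for errors confined to a short interval.
We apply them to errors confined to a small ball.

The parameters are
\begin{equation*}
  L=6b,\quad A=4b\,q^L,\quad T=8AL,\quad D=\big\lceil\sqrt{\log_2 n}\,\big\rceil,\quad M=\lceil n^{1/D}\rceil,\quad P=(2D+1)^{T^2}.
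\end{equation*}
Let $p'$ be a prime with $P<p'\leq 2P$, and note that $p'>q$.

For $i\in[0,n-1]$, put $\varphi(i)=\min\{2i,\,2(n-i)-1\}$.
This map lists the even numbers of $[0,n-1]$ in increasing order and then the odd ones in decreasing order.
It is therefore a permutation of $[0,n-1]$, and its values at cyclically adjacent positions differ by at most two.
List the $M^D\geq n$ points of $[0,M-1]^D$ along a Hamiltonian path of the grid, numbering them from zero, and let $\bv_i$ be the point with number $\varphi(i)$.
The labels $\bv_i$ are distinct.
If $i$ and $i'$ lie in a common cyclic interval of length at most $3b$, then
\begin{equation}\label{eq:near}
  \|\bv_i-\bv_{i'}\|\leq|\varphi(i)-\varphi(i')|<L.
\end{equation}

An integer vector of Euclidean norm at most $T$ has $\ell_1$-norm at most $T^2$.
It is thus a sum of $T^2$ vectors, each of which is zero or a signed unit vector, so there are at most $P$ such vectors.
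Greedy coloring then gives a map $\chi:\Z_n\to[1,P]$ with
\begin{equation}\label{eq:color}
  \chi(i)\neq\chi(i')\quad\text{whenever }0<\|\bv_i-\bv_{i'}\|\leq T.
\end{equation}
Finally, put $\omega_i=q^{\varphi(i)\bmod L}$.

\begin{construction}\label{con:4b}
Partition $\Sigma_q^n$ according to the values of the following quantities, and let $\mathcal{C}_{4b}$ be a largest class.
\begin{itemize}
  \item The sum $\sum_i\omega_ix_i$ modulo $A$, the vector $\sum_i\omega_ix_i\bv_i$ modulo $AM$, and the sum $\sum_i\omega_ix_i\|\bv_i\|^2$ modulo $ADM^2$.
  \item The sums $\sum_ix_i\chi(i)^j$ modulo $p'$, for $j\in[0,4b-2]$.
\end{itemize}
\end{construction}

\begin{lemma}\label{lem:confine}
Let $\bx,\by\in\mathcal{C}_{4b}$ be distinct with $d_b(\bx,\by)<4b$.
Then $\|\bv_i-\bv_{i'}\|\leq T$ for all $i,i'\in\supp(\bx-\by)$.
\end{lemma}

\begin{IEEEproof}
Put $\be=\bx-\by\in\Z^n$ and $f_i=\omega_ie_i$.
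Since $w_H(\be)<4b$ and $|f_i|<q^L$, we have $\sum_i|f_i|<A$.
The congruences in the first group therefore hold as equalities over the integers:
\begin{equation*}
  \sum_if_i=0,\qquad\sum_if_i\bv_i=\boldsymbol{0},\qquad\sum_if_i\|\bv_i\|^2=0.
\end{equation*}
Expanding the square shows that for every point $\bz\in\Z^D$,
\begin{equation}\label{eq:center}
  \sum_if_i\|\bv_i-\bz\|^2=0.
\end{equation}

Let $B_1,\ldots,B_k$ be the clusters of $\be$, where $k\leq 3$, and put $c_j=\sum_{i\in B_j}f_i$.
By (\ref{eq:near}), the weights $\omega_i$ with $i\in B_j$ are distinct powers of $q$.
Since $|e_i|\leq q-1$, the nonzero term with the largest weight exceeds all other terms together in absolute value.
Hence $c_j\neq 0$.
As $\sum_jc_j=0$, we have $k\in\{2,3\}$, and one of the two signs occurs exactly once among the $c_j$.
After renumbering the clusters and exchanging $\bx$ and $\by$ if necessary, we may assume that $c_j\geq 1$ for all $j\geq 2$.

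Choose $i_j\in B_j$ for each $j$, and set $\bz=\bv_{i_1}$ and $R=\max_j\|\bv_{i_j}-\bz\|$.
For $i\in B_j$, (\ref{eq:near}) and the triangle inequality give
\begin{equation*}
  \big|\,\|\bv_{i_j}-\bz\|^2-\|\bv_i-\bz\|^2\,\big|\leq L(2R+L).
\end{equation*}
Using $\bv_{i_1}=\bz$ and then (\ref{eq:center}), we obtain
\begin{equation*}
  R^2\leq\sum_{j=1}^kc_j\|\bv_{i_j}-\bz\|^2
  =\sum_{j=1}^k\sum_{i\in B_j}f_i\big(\|\bv_{i_j}-\bz\|^2-\|\bv_i-\bz\|^2\big)
  \leq AL(2R+L).
\end{equation*}
If $R>3AL$, then $R^2>2ALR+ALR\geq 2ALR+AL^2$, which is impossible.
Hence $R\leq 3AL$.
Every label on the support of $\be$ thus lies within $R+L\leq 4AL=T/2$ of $\bz$.
\end{IEEEproof}

\begin{theorem}\label{thm:4b}
The set $\mathcal{C}_{4b}$ is a $b$-symbol $(n,4b)_q$-code with $r(\mathcal{C}_{4b})\leq\log_q n+O(\sqrt{\log n})$.
\end{theorem}

\begin{IEEEproof}
Suppose that distinct $\bx,\by\in\mathcal{C}_{4b}$ satisfy $d_b(\bx,\by)<4b$.
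Put $\be=\bx-\by$ and $w=w_H(\be)\leq 4b-1$.
By Lemma \ref{lem:confine} and (\ref{eq:color}), the colors $\chi(i)$ with $i\in\supp(\be)$ are distinct, and they remain distinct modulo $p'$.
The second group of checks gives
\begin{equation*}
  \sum_{i\in\supp(\be)}e_i\chi(i)^j\equiv 0\pmod{p'}\quad\text{for }j\in[0,w-1].
\end{equation*}
This Vandermonde system forces $e_i\equiv 0\pmod{p'}$ for all $i$.
Since $|e_i|<q<p'$, we get $\be=\boldsymbol{0}$, a contradiction.

The number of classes in Construction \ref{con:4b} is at most $A\cdot(AM)^D\cdot ADM^2\cdot(2P)^{4b-1}$.
From $M\leq 2n^{1/D}$ we get $(AM)^D\leq(2A)^Dn$ and $\log M=O(\sqrt{\log n})$.
Also $D=O(\sqrt{\log n})$ and $\log P=O(\log\log n)$.
The number of classes is therefore at most $n\cdot 2^{O(\sqrt{\log n})}$, which gives the bound on the redundancy.
\end{IEEEproof}

The next corollary collects Lemma \ref{lem:lower}, Corollary \ref{cor:optimal}, and Theorems \ref{thm:linear} and \ref{thm:4b}.

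\begin{corollary}\label{cor:4b}
For all $q\geq 2$, $b\geq 2$, and $2b<d\leq 4b$, we have $r_q(n,b,d)=(1+o(1))\log_q n$.
The largest minimum $b$-symbol distance attainable with redundancy $(1+o(1))\log_q n$ is $4b$.
For binary linear codes it is $3b+1$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have shown that shortened BCH codes with suitably chosen locators reach $b$-symbol distance $b(\tau+2)+\lfloor\tau/(p-1)\rfloor$ with redundancy $\tau\log_q n+O(1)$.
For large distances, this improves on the guarantees of both Varshamov's argument and cyclic BCH codes over every alphabet.
The improvement is by a constant factor unless $q=b=2$.
Together with a nonlinear construction for distance $4b$, it shows that the optimal binary redundancy is $(\lfloor (d-1)/(2b)\rfloor+o(1))\log_2 n$ for every $d\leq 4b+2$.

For large $d$ the problem remains open: the optimal binary coefficient lies between about $d/(2b)$ and about $d/(b+1)$.
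The first question left by our bounds is whether binary symbol-pair codes can have a coefficient of at most $(1/3-\varepsilon)d$ for some $\varepsilon>0$ and all large $d$.
An explicit choice of locators in Lemma \ref{lem:locators} would also be of interest.

\begin{thebibliography}{99}

\bibitem{CB}
Y.~Cassuto and M.~Blaum, ``Codes for symbol-pair read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, pp.~8011--8020, 2011.

\bibitem{YBS}
E.~Yaakobi, J.~Bruck, and P.~H. Siegel, ``Constructions and decoding of cyclic codes over $b$-symbol read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, pp.~1541--1551, 2016.

\bibitem{XC}
H.~Xie and Z.~Chen, ``First-order optimal codes for an adversarial nanopore channel,'' arXiv:2601.21236, 2026.

\bibitem{YG}
Z.~Ye and G.~Ge, ``Deletion-correcting codes for the $\ell$-symbol read channel,'' arXiv:2606.26434, 2026.

\bibitem{CJKWY}
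Y.~M. Chee, L.~Ji, H.~M. Kiah, C.~Wang, and J.~Yin, ``Maximum distance separable codes for symbol-pair read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7259--7267, 2013.

\bibitem{LELP}
G.~Luo, M.~F. Ezerman, S.~Ling, and X.~Pan, ``New families of MDS symbol-pair codes from matrix-product codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~3, 2023.

\bibitem{LEGLO}
G.~Luo, M.~F. Ezerman, C.~G\"uneri, S.~Ling, and F.~\"Ozbudak, ``Griesmer bound and constructions of linear codes in $b$-symbol metric,'' \emph{IEEE Trans. Inf. Theory}, 2024, arXiv:2401.04941.

\bibitem{Var}
R.~R. Varshamov, ``Estimate of the number of signals in error correcting codes,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~117, pp.~739--741, 1957.

\bibitem{CL}
Y.~Cassuto and S.~Litsyn, ``Symbol-pair codes: Algebraic constructions and asymptotic bounds,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

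\bibitem{EGY}
O.~Elishco, R.~Gabrys, and E.~Yaakobi, ``Bounds and constructions of codes over symbol-pair read channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1385--1395, 2020.

\bibitem{SZH}
M.~Shi, H.~Zhu, and T.~Helleseth, ``The connections among Hamming metric, $b$-symbol metric, and $r$-th generalized Hamming metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~4, 2023.

\bibitem{Ful}
W.~Fulton, \emph{Intersection Theory}, 2nd~ed. Springer, 1998.

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th~ed. Wiley, 2016.

\bibitem{BCCGNSU}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans, ``On cap sets and the group-theoretic approach to matrix multiplication,'' \emph{Discrete Analysis}, Paper No.~3, 2017.

\bibitem{MT}
R.~A. Moser and G.~Tardos, ``A constructive proof of the general Lov\'asz local lemma,'' \emph{J. ACM}, vol.~57, no.~2, Article~11, 2010.

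\bibitem{Beh}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{SG}
Y.~Sun and G.~Ge, ``Bounds and constructions of $\ell$-read codes under the Hamming metric,'' arXiv preprint, Mar. 2024.

\bibitem{LX}
S.~Liu and C.~Xing, ``Nonlinear codes with low redundancy,'' arXiv preprint, 2023.

\end{thebibliography}

\end{document}
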